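\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\operatorname{Id}}

\title{Exponential Approximation of a Class of\\ Hermitian Yang--Mills Metrics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fu constructed approximate Hermitian Yang--Mills metrics \(H_{0,\epsilon}\) on rank-two bundles defined by double spectral covers over a product of two elliptic curves. Fu and Zhang proved that, in the large K\"ahler limit, the normalized exact metrics are exponentially close to these in every \(C^k\)-norm. Their proof consists of a global a priori \(C^0\) estimate and a separate higher-order argument.

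We give a short, self-contained proof that needs neither step. The exact metric is obtained from \(H_{0,\epsilon}\) by one application of the contraction principle, in a Sobolev norm that does not depend on \(\epsilon\). The proof also gives an explicit exponential rate that is independent of \(k\).
\end{abstract}

\section{Introduction}

Yau's solution of the Calabi conjecture \cite{Yau} supplies canonical metrics on Calabi--Yau manifolds, and the theorem of Donaldson \cite{Don1985,Don1987} and Uhlenbeck--Yau \cite{UY} supplies them on stable bundles. Neither theorem says what the metrics look like. In a degenerating family one can hope to describe them. Gross and Wilson \cite{GW} did this for collapsing elliptic K3 surfaces, by gluing together a model that differs from the Ricci-flat metric by an exponentially small error.

Fu \cite{Fu} took up the corresponding problem for Hermitian Yang--Mills (HYM) metrics. In his setting \(X=B\times T\) is a product of two square tori, and the flat K\"ahler form \(\omega_\epsilon\) gives area \(\epsilon^{-1}\) to \(B\) and area \(\epsilon\) to \(T\). A double spectral cover of \(B\) determines a rank-two bundle \(V\to X\), which carries an HYM metric \(H_{1,\epsilon}\) when \(\epsilon\) is small. Fu built an approximate solution \(H_{0,\epsilon}\) by inserting smooth local solutions at the branch points of the cover. Put
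\[
H_\epsilon=H_{0,\epsilon}^{-1}H_{1,\epsilon},
\]
and scale \(H_{1,\epsilon}\) so that \(\det H_\epsilon=1\). The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
There is a constant \(\kappa>0\) with the following property. Given an integer \(k\geq0\) and a number \(0<c<\kappa\), there is a constant \(C\) such that
\[
\|H_\epsilon-\Id\|_{C^k}\leq Ce^{-c/\epsilon}
\]
whenever \(\epsilon>0\) is sufficiently small.
\end{theorem}

With an unspecified rate \(c=c_k\), this is the main theorem of Fu and Zhang \cite[Theorem~1.1]{FZ}. Our constant \(\kappa\) is given in \eqref{eq:kappa}. In their normalization it is \(\frac{8\pi}{3}r_0^{3/2}\), where \(r_0\) is the inner radius of the gluing annuli.

To our knowledge, the only earlier proof is the one in \cite{FZ}. It starts from \(H_{1,\epsilon}\), about which nothing quantitative is known in advance, so its central step is a global \(C^0\) estimate. That step combines a differential inequality for \(\Tr H_\epsilon\), a degenerating Sobolev inequality, Moser iteration, an energy estimate, a Poincar\'e inequality and a determinant identity. The derivatives are then treated by repeating the rescaling and Gagliardo--Nirenberg argument of \cite[Section~8]{Fu}.

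We start from \(H_{0,\epsilon}\) instead. We find an exact solution close to it, and uniqueness shows that this solution is \(H_{1,\epsilon}\). The input is the following estimate.

\begin{theorem}\label{thm:curv}
For \(k\geq0\) and \(0<c<\kappa\), there is a constant \(C\) such that
\[
\|\Lambda_{\omega_\epsilon}\Theta(H_{0,\epsilon})\|_{C^k}\leq Ce^{-c/\epsilon}
\]
whenever \(\epsilon>0\) is sufficiently small.
\end{theorem}

Exponential decay of this quantity was first shown in \cite{FuNote}; see also \cite[Theorem~1.2]{FZ}. Those proofs also use a comparison argument, after a study of the monotonicity and convexity of a radial solution. Ours uses only the maximum principle and the interior gradient estimate for the Laplacian.

Since the error is exponentially small, every other estimate may lose an arbitrary power of \(\epsilon\). We can therefore ignore the collapsing geometry and work in a fixed Sobolev space, of order high enough to be an algebra and to embed in \(C^k\). There the inverse of the linearized operator and the second derivative of the equation are bounded by powers of \(\epsilon^{-1}\), and the contraction principle controls all derivatives up to order \(k\) at once. From \cite{Fu,FZ} we take the construction of \(V\) and \(H_{0,\epsilon}\), but no estimate. The stability of \(V\) and the Donaldson--Uhlenbeck--Yau theorem are not used; the existence of \(H_{1,\epsilon}\) comes out of the proof.

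Correcting an approximate solution by a contraction is a standard method. The closest precedents are the works of Mazzeo--Swoboda--Weiss--Witt \cite{MSWW} and Fredrickson \cite{Fred} on Hitchin's equations, where the same local equation and the same \(r^{3/2}\) decay occur; see also Mochizuki \cite{Moch}. For HYM connections the method was used by Dervan--Sektnan \cite{DS} on blowups and by Sektnan--Tipler \cite{ST} in adiabatic classes. The idea of transferring a Poincar\'e inequality for \(\bar\partial\) from a fixed metric to \(H_{0,\epsilon}\), with polynomial loss, is due to Fu and Zhang \cite[Section~4]{FZ}. Our observation is that this inequality, applied to the linearized equation, makes the nonlinear a priori estimates unnecessary. Convergence results on collapsing elliptic K3 surfaces, which we do not consider, can be found in \cite{DJ,DJZ}.

Section~\ref{sec:prelim} describes \(V\) and \(H_{0,\epsilon}\). Section~\ref{sec:curv} estimates the local solution and proves Theorem~\ref{thm:curv}. Section~\ref{sec:main} inverts the linearized operator and proves Theorem~\ref{thm:main}.

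\section{Preliminaries}\label{sec:prelim}

We use the construction of \cite[Sections~2, 3 and~5]{Fu}, as presented in \cite[Section~2]{FZ}. Let \(B\) and \(T\) be copies of \(\mathbb C/(\mathbb Z+\sqrt{-1}\mathbb Z)\), with flat coordinates \(z\) and \(w\). Let \(T^*\) be the dual of \(T\), with coordinate \(w^*\). On \(X=B\times T\) put
\[
\omega_\epsilon=\frac{\sqrt{-1}}2\bigl(\epsilon^{-1}dz\wedge d\bar z+\epsilon\,dw\wedge d\bar w\bigr),
\qquad 0<\epsilon\leq1 .
\]
The volume form \(dV=\omega_\epsilon^2/2\) does not depend on \(\epsilon\). We write \(\Lambda=\Lambda_{\omega_\epsilon}\), and
\[
K(H)=\sqrt{-1}\,\Lambda\Theta(H)
\]
for the mean curvature of a Hermitian metric \(H\). Thus \(H\) is HYM when \(K(H)=0\).

Let \(Y\subset B\times T^*\) be a smooth connected curve with projections \(\varphi:Y\to B\) and \(q:Y\to T^*\). Assume that \(\varphi\) has degree two and branch divisor \(D_0=\xi_1+\dots+\xi_n\), with \(4\mid n\). Let \(D_1\) consist of \(n/4\) further points \(\xi_j\) of \(B\). If \(\mathcal P\) is the Poincar\'e bundle on \(T^*\times T\), then, following \cite{Fri,FMW},
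\[
V=(\varphi\times\operatorname{id}_T)_*\bigl((q\times\operatorname{id}_T)^*\mathcal P\otimes\varphi^*\mathcal O_B(D_1)\bigr).
\]

Over small disks in \(B\), the bundle \(V\) has smooth frames in which
\[
\bar\partial_V=\bar\partial+\Phi(z)\,d\bar w,\qquad \Phi\text{ holomorphic}.
\]
We describe them below. If a metric \(H\) has a diagonal matrix \(h(z)\) in such a frame, its Chern connection is \(d+h^{-1}\partial h+\Phi\,d\bar w-\Phi^\dagger dw\), where \(\Phi^\dagger=h^{-1}\bar\Phi^{\,t}h\). Hence
\begin{equation}\label{eq:K}
K(H)=-2\epsilon\,\partial_z\partial_{\bar z}\log h+2\epsilon^{-1}[\Phi,\Phi^\dagger].
\end{equation}

Away from \(D_0\cup D_1\), the two sheets \(w_1^*(z),w_2^*(z)\) of \(Y\), the standard unitary frame of \(\mathcal P\) and the canonical section of \(\mathcal O_B(D_1)\) give a frame \((\mu_1,\mu_2)\) with \(\Phi=-\pi\sqrt{-1}\diag(w_1^*,w_2^*)\). It is well defined up to order and factors of modulus one. Let \(G\) be a Green function of the degree-zero divisor \(D_0-4D_1\). It is harmonic off \(D_0\cup D_1\), and in holomorphic coordinates \(z_a,z_j\) centered at the points of \(D_0,D_1\),
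\[
G=-\log|z_a|+2g_a,\qquad G=4\log|z_j|+2g_j,
\]
with \(g_a,g_j\) harmonic. Define \(h_0=e^{G/2}\Id\) in the frames \((\mu_1,\mu_2)\). Near \(\xi_j\), the pair \((z_j^{-1}\mu_1,z_j^{-1}\mu_2)\) is a frame of \(V\), in which \(h_0=e^{g_j}\Id\). So \(h_0\) is a smooth metric over \(B\setminus D_0\), and \(K(h_0)=0\) by \eqref{eq:K}.

Near a branch point \(\xi_a\), the sheets are \(w^*=b(z_a)\pm f(z_a)\sqrt{z_a}\), with \(b\) and \(f\) holomorphic. Since \(Y\) is smooth, \(f(0)\neq0\). Write \(r=|z_a|\) and \(R=2r_0\), where \(r_0\) is fixed and so small that the disks \(U_a=\{r<R\}\) are disjoint, miss \(D_1\), and have closures on which \(z_a\) is a coordinate and \(f\neq0\). The sections \((\mu_1+\mu_2)/\sqrt2\) and \(\sqrt{z_a}\,(\mu_1-\mu_2)/\sqrt2\) extend to a frame over \(U_a\times T\), in which
\[
\Phi=-\pi\sqrt{-1}\begin{pmatrix}b&fz_a\\ f&b\end{pmatrix}.
\]
For a real function \(u\) of \(z_a\), let \(h_a[u]\) be the metric with matrix \(e^{g_a}\diag(e^{-u},e^{u})\) in this frame. Then \(h_0=h_a[\frac12\log r]\), and \eqref{eq:K} becomes
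\begin{equation}\label{eq:Klocal}
K(h_a[u])=\frac\epsilon2\Bigl|\frac{dz_a}{dz}\Bigr|^2
\Bigl(\Delta u-\frac{4\pi^2\lambda}{\epsilon^2}\bigl(e^{2u}-r^2e^{-2u}\bigr)\Bigr)
\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\qquad
\lambda=\Bigl|f\frac{dz}{dz_a}\Bigr|^2 .
\end{equation}
Here \(\Delta\) is the Euclidean Laplacian in \(z_a\). The local HYM model is \(h_a[u_\epsilon]\), where
\begin{equation}\label{eq:u}
\Delta u_\epsilon=\frac{4\pi^2\lambda}{\epsilon^2}\bigl(e^{2u_\epsilon}-r^2e^{-2u_\epsilon}\bigr)\ \text{ in }U_a,
\qquad
u_\epsilon=\tfrac12\log R\ \text{ on }\partial U_a .
\end{equation}
This problem has exactly one smooth solution. Indeed, the right side increases with \(u_\epsilon\), the constant \(\frac12\log R\) is a supersolution, and \(\frac12\log R+M(r^2-R^2)\) is a subsolution for large \(M\).

\begin{remark}
In \cite{Fu,FZ} the computation is written with \(f=1\) and \(dz_a=dz\), so that \(\lambda=1\). In general one coordinate cannot meet both conditions, which is why we keep \(\lambda\). For \(z_a=(w^*-b)^2\), the weight just means that the Laplacian is taken in the flat coordinate \(z\). One obtains \(\lambda=1\), and hence exactly the radial problem of \cite{Fu,FZ}, by choosing \(z_a\) so that the quadratic differential \((w^*-b)^2dz^2\) takes its normal form \(z_a\,dz_a^2\). Our proof covers every choice.
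\end{remark}

Fix a smooth cutoff \(0\leq\rho(r)\leq1\) that equals \(1\) for \(r\leq r_0\) and \(0\) for \(r\geq4r_0/3\). Over \(U_a\), the metric \(H_{0,\epsilon}\) is the conformal multiple of \((1-\rho)h_0+\rho\,h_a[u_\epsilon]\) whose matrix has determinant \(e^{2g_a}\). Elsewhere it is \(h_0\). Thus \(H_{0,\epsilon}=h_a[u_\epsilon]\) for \(r\leq r_0\), and \(H_{0,\epsilon}=h_0\) for \(r\geq4r_0/3\). On the annulus \(A_a=\{r_0\leq r\leq4r_0/3\}\),
\begin{equation}\label{eq:glue}
H_{0,\epsilon}=h_a\bigl[\tfrac12\log r+\tilde v_\epsilon\bigr],\qquad
\tilde v_\epsilon=\frac12\log\frac{1-\rho+\rho e^{v_\epsilon}}{1-\rho+\rho e^{-v_\epsilon}},\qquad
v_\epsilon=u_\epsilon-\tfrac12\log r .
\end{equation}
With \(\lambda_0>0\) the minimum of \(\lambda\) over the closed branch disks, we set
\begin{equation}\label{eq:kappa}
\kappa=\frac{8\pi}{3}\lambda_0^{1/2}r_0^{3/2}.
\end{equation}

Finally we fix conventions. The letter \(C\) denotes a constant independent of \(\epsilon\), and \(P_\epsilon\) denotes a quantity of the form \(C\epsilon^{-N}\). Both may change from line to line and depend on \(c\) and on the number of derivatives involved. A family of functions is \emph{polynomially bounded} if each of its \(C^k\)-norms is at most some \(P_\epsilon\). Since \(P_\epsilon e^{-c'/\epsilon}\leq Ce^{-c/\epsilon}\) for \(c<c'\), a bound that holds for all \(c<\kappa\) survives multiplication by \(P_\epsilon\).

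Norms of sections are computed in a fixed finite collection of the above frames and flat coordinate charts. In \cite[Remark~4]{Fu} and \cite{FZ}, frames unitary for \(H_{0,\epsilon}\) are used instead. Our frames are orthogonal, and we show in \eqref{eq:tame} that normalizing them changes each \(C^k\)-norm by at most a factor \(P_\epsilon\). So Theorems~\ref{thm:main} and~\ref{thm:curv} mean the same in both conventions.

\section{Decay of the Mean Curvature of the Approximate Metric}\label{sec:curv}

We need two facts about the local solution: it degenerates only polynomially, and it is exponentially close to \(\frac12\log r\) on the gluing annulus.

\begin{proposition}\label{prop:local}
The functions \(u_\epsilon\) and \(e^{\pm u_\epsilon}\) are polynomially bounded on \(\{r\leq4r_0/3\}\). For \(k\geq0\), \(0<c<\kappa\) and small \(\epsilon\),
\begin{equation}\label{eq:vdecay}
\|v_\epsilon\|_{C^k(A_a)}\leq Ce^{-c/\epsilon}.
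\end{equation}
\end{proposition}

\begin{proof}
We drop the subscript \(\epsilon\) and assume \(\epsilon<r_0/2\). On the punctured disk,
\begin{equation}\label{eq:v}
\Delta v=8\pi^2\lambda\epsilon^{-2}\,r\sinh 2v .
\end{equation}
Also \(v=0\) at \(r=R\), and \(v\to+\infty\) as \(r\to0\). Equation \eqref{eq:v} excludes a negative interior minimum, so \(v\geq0\). Then \(u\) is subharmonic, and therefore
\[
\tfrac12\log r\leq u\leq\tfrac12\log R .
\]
By the upper bound and \eqref{eq:u}, the function \(u-C\epsilon^{-2}r^2\) is superharmonic for a suitable \(C\). On the circle \(r=\epsilon\) it is at least \(\frac12\log\epsilon-C\). Hence \(u\geq\frac12\log\epsilon-C\) for \(r\leq\epsilon\), while \(u\geq\frac12\log\epsilon\) for \(r\geq\epsilon\). So on all of \(U_a\),
\begin{equation}\label{eq:uC0}
C^{-1}\epsilon^{1/2}\leq e^{u}\leq C .
\end{equation}

Next put \(\sigma=4\pi\lambda_0^{1/2}/\epsilon\) and \(\beta=\exp(-\frac23\sigma r^{3/2})\). Then
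\[
\Delta v\geq\sigma^2r\,v,\qquad
\Delta\beta=\bigl(\sigma^2r-\tfrac32\sigma r^{-1/2}\bigr)\beta\leq\sigma^2r\,\beta .
\]
At \(r=\epsilon\) we have \(v\leq\frac12\log(R/\epsilon)\) and \(\beta\geq C^{-1}\), and at \(r=R\) we have \(v=0\). The maximum principle gives
\begin{equation}\label{eq:vC0}
0\leq v\leq C\log(R/\epsilon)\,\beta=C\log(R/\epsilon)\,e^{-\kappa(r/r_0)^{3/2}/\epsilon},
\qquad \epsilon\leq r\leq R .
\end{equation}
Given \(c<c'<\kappa\), it follows that \(v\leq Ce^{-c'/\epsilon}\) on a neighborhood of \(A_a\) that is independent of \(\epsilon\).

For the derivatives we use the interior gradient estimate \cite[Theorem~3.9]{GT}, in the form
\[
\|\psi\|_{C^{j+1}(\Omega')}\leq C\bigl(\|\Delta\psi\|_{C^j(\Omega)}+\|\psi\|_{C^j(\Omega)}\bigr),
\qquad\Omega'\Subset\Omega ,
\]
applied \(k\) times on fixed shrinking domains. If \(\|u\|_{C^j}\leq P_\epsilon\), then \eqref{eq:uC0} and the chain rule give \(\|e^{\pm u}\|_{C^j}\leq P_\epsilon\), and so \(\|\Delta u\|_{C^j}\leq P_\epsilon\) by \eqref{eq:u}. Induction proves the first assertion. Near \(A_a\), if \(\|v\|_{C^j}\leq1\), then \(\|\Delta v\|_{C^j}\leq C\epsilon^{-2}\|v\|_{C^j}\) by \eqref{eq:v}. Induction gives \(\|v\|_{C^k(A_a)}\leq C\epsilon^{-2k}e^{-c'/\epsilon}\) for small \(\epsilon\), which implies \eqref{eq:vdecay}.
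\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
By \eqref{eq:glue}, \(\tilde v_\epsilon\) is a fixed smooth function of \((z_a,v_\epsilon)\) that vanishes when \(v_\epsilon=0\). So it also satisfies \eqref{eq:vdecay}. The mean curvature of \(H_{0,\epsilon}\) is zero outside the sets \(A_a\times T\), and on them \eqref{eq:Klocal} reads
\[
K(H_{0,\epsilon})=\frac\epsilon2\Bigl|\frac{dz_a}{dz}\Bigr|^2
\bigl(\Delta\tilde v_\epsilon-8\pi^2\lambda\epsilon^{-2}\,r\sinh2\tilde v_\epsilon\bigr)
\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The theorem follows.
\end{proof}

The last formula shows that \(\Tr K(H_{0,\epsilon})=0\). Moreover, \(H_{0,\epsilon}\) is given by \(u_\epsilon\) for \(r\leq r_0\), by \(\tilde v_\epsilon\) on the annuli, and is independent of \(\epsilon\) elsewhere. Proposition~\ref{prop:local} therefore shows that, in our frames,
\begin{equation}\label{eq:tame}
\text{the diagonal matrices }H_{0,\epsilon}^{\pm1}\text{ and }H_{0,\epsilon}^{\pm1/2}\text{ are polynomially bounded.}
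\end{equation}
Hence so is the connection form of the Chern connection of \(H_{0,\epsilon}\).

\section{The Linear Estimate and the Comparison in All Orders}\label{sec:main}

We now correct \(H_{0,\epsilon}\) to an exact solution. Recall that, on sections of a Hermitian holomorphic bundle with Chern connection \(\nabla=\partial_H+\bar\partial\) and mean curvature \(K\), the K\"ahler identities give
\begin{equation}\label{eq:Kahler}
\nabla^*\nabla=2\bar\partial^*\bar\partial+K=2\sqrt{-1}\,\Lambda\bar\partial\partial_H-K .
\end{equation}
The following lemma is well known for stable bundles. For \(V\) it can be checked directly.

\begin{lemma}\label{lem:simple}
Every holomorphic endomorphism of \(V\) is a constant multiple of \(\Id\). For each \(\epsilon\), any two HYM metrics on \(V\) differ by a constant factor.
\end{lemma}

\begin{proof}
The characteristic polynomial of a holomorphic endomorphism has constant coefficients, because \(X\) is compact. If \(z\notin D_0\) and \(\varphi^{-1}(z)=\{y,y'\}\), then \(V|_{\{z\}\times T}\cong\mathcal P_{q(y)}\oplus\mathcal P_{q(y')}\). The summands have degree zero and are not isomorphic, since \(q(y)\neq q(y')\). So the endomorphism preserves them, and acts on \(\mathcal P_{q(y)}\) by a scalar \(\alpha(y)\). The function \(\alpha\) is continuous on the connected set \(Y\setminus\varphi^{-1}(D_0)\) and takes at most two values. Hence it is constant, which proves the first claim.

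If \(H\) and \(H'\) are HYM, the identity map \((V,H)\to(V,H')\) is a holomorphic section of a bundle with zero mean curvature. By \eqref{eq:Kahler} it is parallel, so the two Chern connections agree. Then \(H^{-1}H'\) is parallel, hence holomorphic, hence constant.
\end{proof}

From now on \(H=H_{0,\epsilon}\), \(K_\epsilon=K(H)\), and \(\nabla=\partial_H+\bar\partial\) is the induced connection on \(\End(V)\). Let \(W^m\) be the space of sections of \(\End(V)\) with \(m\) derivatives in \(L^2\). We give it a fixed norm \(\|\cdot\|_m\), independent of \(\epsilon\). Let \(S^m\subset W^m\) be the closed real subspace of trace-free \(H\)-self-adjoint sections, with the same norm. Then \(K_\epsilon\in S^m\). Since \(\nabla\) is unitary, the operator
\[
L=\nabla^*\nabla,
\]
with the adjoint taken for \((H,\omega_\epsilon)\), maps \(S^{m+2}\) to \(S^m\).

\begin{proposition}\label{prop:linear}
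For each \(m\geq0\), the map \(L:S^{m+2}\to S^m\) is an isomorphism, and \(\|L^{-1}\|\leq P_\epsilon\).
\end{proposition}

\begin{proof}
Fix for a moment one metric on \(V\) and one K\"ahler metric on \(X\). On trace-free endomorphisms, the elliptic operator \(\bar\partial^*\bar\partial\) of these metrics has no kernel, by Lemma~\ref{lem:simple}. So its first eigenvalue is positive. Together with G\aa rding's inequality, this gives \(\|s\|_1\leq C\|\bar\partial s\|_0\) for all trace-free \(s\).

By \eqref{eq:tame}, the pointwise norms of the fixed metrics and of \((H,\omega_\epsilon)\) differ by at most a factor \(P_\epsilon\). Thus, for smooth \(s\in S^0\),
\[
\|s\|_1^2\leq P_\epsilon\int_X|\nabla s|^2_{H,\omega_\epsilon}\,dV
=P_\epsilon\int_X\Tr(s\,Ls)\,dV\leq P_\epsilon\|s\|_0\|Ls\|_0 ,
\]
and so
\begin{equation}\label{eq:base}
\|s\|_1\leq P_\epsilon\|Ls\|_0 .
\end{equation}
In particular \(L\) is injective. It is elliptic and formally self-adjoint, so it is an isomorphism.

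In our frames and flat coordinates, \(L\) is the sum of the constant-coefficient operator
\[
L_0=-4\bigl(\epsilon\,\partial_z\partial_{\bar z}+\epsilon^{-1}\partial_w\partial_{\bar w}\bigr)
\]
and a first-order operator whose coefficients are polynomially bounded, by \eqref{eq:tame}. The symbol of \(L_0\) is at least \(\epsilon|\xi|^2\). By Plancherel's theorem, \(\|\psi\|_{j+2}\leq C(\epsilon^{-1}\|L_0\psi\|_j+\|\psi\|_j)\) for \(\psi\in C_c^\infty(\mathbb R^4)\). Apply this to \(\chi s\), where \(\chi\) runs over a fixed partition of unity. Each \([L_0,\chi]\) is also of first order with polynomially bounded coefficients, so
\[
\|s\|_{j+2}\leq P_\epsilon\bigl(\|Ls\|_j+\|s\|_{j+1}\bigr),\qquad j\geq0 .
\]
Starting from \eqref{eq:base} and taking \(j=0,\dots,m\), we get \(\|s\|_{m+2}\leq P_\epsilon\|Ls\|_m\).
\end{proof}

For trace-free self-adjoint \(s\), consider the metric \(He^{2s}=H(e^s\,\cdot\,,e^s\,\cdot\,)\). Using the usual formula for the change of curvature \cite[Section~1.9]{Siu}, we define
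\begin{equation}\label{eq:F}
F(s)=e^sK(He^{2s})e^{-s}
=e^s\Bigl(K_\epsilon+\sqrt{-1}\,\Lambda\bar\partial\bigl(e^{-2s}\partial_He^{2s}\bigr)\Bigr)e^{-s}.
\end{equation}
This endomorphism is \(H\)-self-adjoint, because \(e^s\) is an isometry from \(He^{2s}\) to \(H\). It is trace-free, because \(\det e^{2s}=1\) and \(\Tr K_\epsilon=0\).

\begin{lemma}\label{lem:F}
For \(m\geq3\), the map \(F:S^{m+2}\to S^m\) is smooth and satisfies
\[
F(0)=K_\epsilon,\qquad DF(0)=L,\qquad \|D^2F(s)\|\leq P_\epsilon\quad\text{for }\|s\|_{m+2}\leq1 .
\]
\end{lemma}

\begin{proof}
In real dimension four, multiplication \(W^j\times W^j\to W^j\) is bounded for \(j\geq3\). So \(e^{\pm s}\) and \(e^{\pm2s}\) are everywhere convergent power series on \(W^{m+2}\). These maps do not depend on \(\epsilon\), and they are bounded on the unit ball together with their first two derivatives. By \eqref{eq:F}, \(F\) is obtained by substituting them into the multilinear maps
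\[
(E_1,E_4)\mapsto E_1K_\epsilon E_4,\qquad
(E_1,E_2,E_3,E_4)\mapsto\sqrt{-1}\,E_1\,\Lambda\bar\partial(E_2\,\partial_HE_3)\,E_4 .
\]
As maps from copies of \(W^{m+2}\) to \(W^m\), these have norm at most \(P_\epsilon\), since \(K_\epsilon\) and the coefficients of \(\partial_H\) and \(\Lambda\bar\partial\) are polynomially bounded. This proves smoothness and the bound on \(D^2F\). Finally,
\[
DF(0)s=2\sqrt{-1}\,\Lambda\bar\partial\partial_Hs-[K_\epsilon,s]=Ls
\]
by \eqref{eq:Kahler}, as the mean curvature of \(\End(V)\) is \([K_\epsilon,\cdot\,]\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(m=k+3\), and fix one \(P_\epsilon\geq1\) that serves in both Proposition~\ref{prop:linear} and Lemma~\ref{lem:F}. On the unit ball of \(S^{m+2}\), the map \(\Psi(s)=s-L^{-1}F(s)\) has \(D\Psi(0)=0\). Hence
\[
\|\Psi(0)\|_{m+2}\leq P_\epsilon\|K_\epsilon\|_m,\qquad
\|D\Psi(s)\|\leq P_\epsilon^2\|s\|_{m+2}.
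\]
Put \(\delta=2P_\epsilon\|K_\epsilon\|_m\). By Theorem~\ref{thm:curv}, applied with a rate between \(c\) and \(\kappa\), we have \(\delta\leq Ce^{-c/\epsilon}\) and \(P_\epsilon^2\delta\leq\frac12\) for small \(\epsilon\). Then \(\Psi\) is \(\frac12\)-Lipschitz on the closed ball of radius \(\delta\), and maps that ball into itself. Its fixed point \(s\) satisfies
\[
F(s)=0,\qquad\|s\|_{m+2}\leq\delta .
\]

By Sobolev embedding, \(s\in C^{2,1/2}\). The matrix \(h\) of \(He^{2s}\) in a local holomorphic frame solves \(\Lambda\bar\partial\partial h=\Lambda(\bar\partial h\,h^{-1}\wedge\partial h)\), so it is smooth by Schauder theory. Thus \(He^{2s}\) is an HYM metric, and \(\det e^{2s}=1\). By Lemma~\ref{lem:simple} it is the normalized metric \(H_{1,\epsilon}\); that is, \(H_\epsilon=e^{2s}\). Since \(W^{m+2}\) is a Banach algebra that embeds in \(C^k\), with constants independent of \(\epsilon\),
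\[
\|H_\epsilon-\Id\|_{C^k}\leq C\|e^{2s}-\Id\|_{m+2}\leq C\delta\leq Ce^{-c/\epsilon}.\qedhere
\]
\end{proof}

\end{document}
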